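\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\dlim}{lim^{*}}

\begin{document}

\title{The enclosure method\\ for heat sources of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study heat sources of unknown strength which are switched on at unknown times and places. An explicit formula extracts their support function in space-time from one lateral measurement. It holds in every dimension, for every shape and for every observation time, and for sources that start after time zero it does not need the initial temperature. The known formulae cover intervals and plane polygons, under a restriction on the observation time. We also reconstruct the non-convex outer shape of the source, treat measurable coefficients with a single thermometer, and determine the best possible enclosure of a completely arbitrary source.

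\noindent AMS: 35R30, 35K05, 80A23
\end{abstract}

\section{Introduction}

Fix a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge1$, and a time $T>0$. We are concerned with the equation
\begin{equation}\label{heat}
u_t=\Delta u+f(x,t)\quad\text{in }\Omega\times\,]0,T[
\end{equation}
and the following question.

\medskip\noindent{\bf Inverse Problem.} Given $u$ and $\partial u/\partial\nu$ on $\partial\Omega\times\,]0,T[$, find when and where the various parts of $f$ are switched on, without knowing their strength.

\medskip
Write $D=\supp f$. For $\omega\in S^{n-1}$ and $\kappa\ge0$ put
\[
H_f(\omega,\kappa)=\max_{(x,t)\in D}(x\cdot\omega-\kappa t).
\]
This is the support function of $D$ at $(\omega,-\kappa)$. The model class of sources is
\begin{equation}\label{cyl}
f=\sum_{j=1}^N\chi_{P_j\times[T_j,T]}\,\rho_j(x,t),
\end{equation}
where the $P_j\subset\Omega$ are nonempty open sets with disjoint closures and $0\le T_j<T$. All of $N$, $P_j$, $T_j$ and $\rho_j$ are unknown.

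The closest earlier work is that of Ikehata \cite{I2}; see also the survey \cite[Section 4.1]{I4}. His Theorem 2.2, in which $c=1/\kappa$, identifies $H_f(\omega,\kappa)$ with the exponential growth rate of a boundary integral of the data. Its hypotheses are these: $n=2$; $u(\cdot,0)=0$; the $P_j$ are polygons; $\rho_j$ is H\"older continuous and nonzero near the vertices of the convex hull of $P_j$ at time $T_j$; the direction is \emph{regular}, that is, the maximum is attained at one point; and
\begin{equation}\label{long}
\sup_{x\in\Omega}x\cdot\omega-\kappa T<H_f(\omega,\kappa).
\end{equation}
He proves a similar theorem for $n=1$ with $C^2$ strengths and leaves $n=3$ open. We know of no later treatment of that case. As in the Helmholtz problems of \cite{I1,B}, the argument depends on spatial corners. In fact the formula of \cite{I2} is false for a disc (Example \ref{ex:disc}).

Other results restrict the source in different ways. Yamatani--Ohnaka \cite{YO} and El Badia--Ha Duong \cite{EH} deal with point sources, and Jin--Zhou \cite{JZ} with translates of a known radial profile. Hettlich--Rundell \cite{HR} and, for stochastic equations, Li--L\"u--Qian--Wang \cite{LLQW} recover sets carrying a time-independent source of known strength. Dalmasso--Cen--Kian \cite{DCK} treat a spatial measure multiplied by a function of time. In \eqref{cyl}, by contrast, the strength is an unknown function of both variables, and the data cannot determine it. The enclosure method was also developed for cavities in a heat conductor by Ikehata--Kawashita \cite{IK}, using infinitely many prescribed fluxes.

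We obtain the following.
\begin{itemize}
\item A formula for $H_f$ in every dimension, for arbitrary shapes and without \eqref{long}. It applies beyond the class \eqref{cyl}, and within that class it covers all directions (Theorem \ref{main}, Corollary \ref{cor}).
\item A formula for the distance to the source from the temperature at one point, for measurable coefficients (Theorem \ref{point}).
\item A reconstruction of the cylinders in \eqref{cyl} themselves, up to holes, which are invisible (Theorem \ref{shape}).
\item For a source subject to no hypothesis, a formula for the smallest value of the support function compatible with the data (Theorem \ref{best}).
\end{itemize}
The limit in the main formula is taken outside a set of density zero. That set is absent for polyhedra and for smooth bodies of positive curvature when the strength is mildly regular (Theorem \ref{limit}), but it cannot be removed in general. Section 5 contains this and other examples of sharpness.

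The idea is to exploit the edge $\partial P_j\times\{T_j\}$, which is present whatever the shape of $P_j$. We isolate the part of the source that makes first contact with the supporting hyperplane, estimate it from below at real frequencies by positivity, and transfer the estimate to complex frequencies by the Poisson inequality.

Several ingredients come from elsewhere. The curve of complex frequencies and its interpretation as a virtual signal are from Ikehata's one-dimensional work \cite{I2,I3}. The attenuation of time harmonics is used to locate heat sources in \cite{T}. Gevrey cut-offs in time are familiar from null controllability \cite{J,MRR}. The transfer step follows the theory of functions of completely regular growth \cite{L}, and a sign condition also turns an upper limit into a limit in the Paley--Wiener theorem of \cite{HZZZ}. Theorem \ref{best} is a parabolic counterpart of the convex scattering support of Kusiak--Sylvester \cite{KS}.

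\section{Statement of results}

The source $f\in L^2(\Omega\times\,]0,T[)$ is real and is extended by zero. The function $u$ is a weak solution of \eqref{heat} in $L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ with flux in $L^2(0,T;H^{-1/2}(\partial\Omega))$. We treat two cases together:
\[
\iota=0:\ \ u(\cdot,0)=0;\qquad\qquad \iota=1:\ \ u(\cdot,0)\in L^2(\Omega)\text{ is arbitrary and unknown.}
\]
Introduce the window
\[
\psi(t)=\exp\bigl(-\iota\,t^{-3/2}-(T-t)^{-3/2}\bigr),
\]
extended to $[0,T]$ by continuity. Write $\Gamma_n(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and
\[
\Sigma=\{\zeta\ne0:|\arg\zeta|\le\pi/4\},\qquad
\zeta_\kappa(\tau)=\tau+i\sqrt{\tau^2-\kappa\tau}\quad(\tau>\kappa).
\]

\subsection{Extracting the support function}

Fix $R>\sup_\Omega|x|$. For $\zeta\in\Sigma$ set
\begin{equation}\label{v}
v_{\omega,\zeta}(x,s)=2\zeta e^{R\zeta}\int_s^T\psi(t)\,e^{-\zeta^2t}\,\Gamma_1(R-x\cdot\omega,t-s)\,dt.
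\end{equation}
This is a smooth solution of $v_s+\Delta v=0$ on $\overline\Omega\times[0,T]$ which vanishes at $s=T$. With $\psi$ replaced by $1$ and $T$ by $\infty$, it would equal $e^{\zeta x\cdot\omega-\zeta^2s}$.

\begin{definition}
Let $\omega,\theta\in S^{n-1}$ and $\tau>\kappa\ge0$. Define $\zeta\in\mathbb C$ and the real vector $\eta\perp\omega$ by
\[
\tau\omega+i\sqrt{\tau^2-\kappa\tau}\,\theta=\zeta\omega+i\eta.
\]
Then $\Re\zeta=\tau$ and $\Re\zeta^2=\kappa\tau+|\eta|^2$, so $\zeta\in\Sigma$. The \emph{indicator function} is
\[
I_{\omega,\theta,\kappa}(\tau)=\int_0^T\!\!\int_{\partial\Omega}\Bigl(\frac{\partial v}{\partial\nu}u-\frac{\partial u}{\partial\nu}v\Bigr)dS\,ds,
\qquad v=e^{i\eta\cdot x+|\eta|^2s}\,v_{\omega,\zeta}(x,s).
\]
We abbreviate $I_{\omega,\kappa}=I_{\omega,\omega,\kappa}$. In this case $\eta=0$ and $\zeta=\zeta_\kappa(\tau)$.
\end{definition}

The choice $\theta\perp\omega$ is a windowed form of the one made in \cite{I2} for $n\ge2$. Our main formula uses $\theta=\omega$.

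\begin{definition}\label{onset}
A point $(p,s)$ with $\psi(s)>0$ is a \emph{positive onset point} of $f$ if, almost everywhere in some neighbourhood of it, $f=0$ for $t<s$ and $f\ge0$ for $t>s$, and if
\begin{equation}\label{flat}
\lim_{\delta\downarrow0}\ \delta\log\int_s^{s+\delta}\!\!\int_{|x-p|<r}|f|\,dx\,dt=0\qquad\text{for every }r>0.
\end{equation}
A \emph{negative onset point} of $f$ is a positive one of $-f$.
\end{definition}

No continuity is required. Condition \eqref{flat} holds as soon as the integral is at least a constant times a power of $\delta$. In \eqref{cyl}, if $p\in\overline{P_j}$, $\psi(T_j)>0$ and $\rho_j$ has a nonzero limit at $(p,T_j)$, then $(p,T_j)$ is an onset point. This is so for every open set $P_j$.

\begin{definition}
The \emph{first contact set} of a continuous function $\Phi$ on $D\ne\emptyset$ consists of those minimum points of $\Phi$ whose time coordinate is smallest. We say that $\Phi$ satisfies (O) if all points of this set are onset points of the same sign.
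\end{definition}

We write $\dlim_{\tau\to\infty}g(\tau)=H$ if $\limsup_{\tau\to\infty}g(\tau)=H$ and, for every $\beta>0$, the set $\{\tau<L:g(\tau)<H-\beta\}$ has measure $o(L)$ as $L\to\infty$. Then $g(\tau)\to H$ outside a set of density zero, and $\sup_{[\tau,2\tau]}g\to H$ in the ordinary sense.

\begin{theorem}\label{main}
Let $n\ge1$, $T>0$, $\omega\in S^{n-1}$ and $\kappa\ge0$. If $\kappa t-x\cdot\omega$ satisfies {\rm(O)}, then
\begin{equation}\label{formula}
\dlim_{\tau\to\infty}\frac{\log|I_{\omega,\kappa}(\tau)|}{\tau}=H_f(\omega,\kappa).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $f$ have the form \eqref{cyl}. Suppose that $(p,T_j)$ is an onset point, of either sign, for every $j$ and every extreme point $p$ of the convex hull of $\overline{P_j}$. Let $\kappa\ge0$. Then \eqref{formula} holds for every regular direction, and for almost every $\omega$. For every $\omega$ without exception,
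\begin{equation}\label{all}
\limsup_{\omega'\to\omega,\ \tau\to\infty}\frac{\log|I_{\omega',\kappa}(\tau)|}{\tau}
=\max_j\Bigl(\sup_{x\in P_j}x\cdot\omega-\kappa T_j\Bigr),
\end{equation}
where $\omega'=\omega$ is allowed.
\end{corollary}

\subsection{Extracting distances and the shape}

Let $a(x)$ be a scalar and $\gamma(x)$ a symmetric matrix, both measurable, bounded and uniformly positive. In the next theorem only, we replace \eqref{heat} by the equations of an insulated body,
\begin{equation}\label{var}
a\,u_t=\nabla\cdot\gamma\nabla u+f\ \text{ in }\Omega\times\,]0,T[,\qquad \gamma\nabla u\cdot\nu=0\ \text{ on }\partial\Omega\times\,]0,T[.
\end{equation}
The associated distance on $\overline\Omega$ is
\[
d(x,y)=\sup\{\varphi(x)-\varphi(y):\ \varphi\text{ Lipschitz},\ \gamma\nabla\varphi\cdot\nabla\varphi\le a\text{ a.e.}\}.
\]

\begin{theorem}\label{point}
Let $u$ solve \eqref{var}, let $\kappa\ge0$, and let $y\in\overline\Omega$ lie outside the spatial projection of $D$. If $d(x,y)+\kappa t$ satisfies {\rm(O)}, then
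\[
\dlim_{\tau\to\infty}\frac1\tau\log\Bigl|\int_0^T\psi(t)\,e^{-\zeta_\kappa(\tau)^2t}\,u(y,t)\,dt\Bigr|
=-\min_{(x,t)\in D}\bigl(d(x,y)+\kappa t\bigr).
\]
\end{theorem}

The left side is computed without knowing $a$, $\gamma$ or $\Omega$. For $\kappa>0$, the minimum divided by $\kappa$ is the time at which a signal of speed $\kappa$ emitted by the source would reach $y$. This time may exceed $T$.

We return to \eqref{heat} and \eqref{cyl}. For $0<t\le T$ put $K(t)=\bigcup_{T_j<t}\overline{P_j}$. Let $O(t)$ be the union of those components of $\R^n\setminus K(t)$ which meet $\R^n\setminus\overline\Omega$.

\begin{theorem}\label{shape}
Suppose that $(p,T_j)$ is an onset point, of either sign, for every $j$ and every $p\in\partial P_j$. Then for each $t$ the data on $\partial\Omega\times\,]0,t[$ determine $O(t)$, by the procedure of Subsection \ref{ss:shape}. If $\R^n\setminus K(T)$ has no bounded component, the data determine the set $\bigcup_j\overline{P_j}\times[T_j,T]$.
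\end{theorem}

\subsection{Regular sources and arbitrary sources}

The next theorem settles the case $n=3$ left open in \cite{I2} with an ordinary limit. We write $\alpha!=\int_0^\infty r^\alpha e^{-r}dr$.

\begin{theorem}\label{limit}
Let $f$ have the form \eqref{cyl} and let $\kappa>0$. Suppose that $x\cdot\omega-\kappa t$ attains its maximum over the union of the closed cylinders only at $(p,T_j)$, and that for some $C_0,\alpha>0$
\begin{equation}\label{cap}
|\{x\in P_j:(p-x)\cdot\omega<r\}|=(C_0+o(1))\,r^\alpha\qquad(r\downarrow0).
\end{equation}
Suppose that near $(p,T_j)$ the function $\rho_j$ is continuous, and is H\"older continuous in $t$, uniformly in $x$, with exponent $\vartheta\in\,]1/2,1]$. Then, with $\zeta=\zeta_\kappa(\tau)$,
\[
\lim_{\tau\to\infty}\zeta^{\alpha+2}e^{-\zeta p\cdot\omega+\zeta^2T_j}I_{\omega,\kappa}(\tau)=C_0\,\alpha!\,\psi(T_j)\,\rho_j(p,T_j).
\]
If the right side is nonzero, \eqref{formula} therefore holds with an ordinary limit.
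\end{theorem}

Condition \eqref{cap} holds with $\alpha=n$ for polyhedra, convex or not. It holds with $\alpha=(n+1)/2$ at a $C^2$ boundary point with positive principal curvatures.

Without some hypothesis the data do not determine $H_f$ (Section 5), and one can only ask for its smallest compatible value. Let $\mathcal F$ be the set of all sources $f'$, square integrable on $\Omega\times\,]0,T'[$ for every $T'<T$, which admit a solution with zero initial value and the same lateral data as $u$. Let $I^{T'}$ be the indicator function formed with $T'$ in place of $T$, and put $H_0=-\infty$.

\begin{theorem}\label{best}
Let $n\ge2$, let $\Omega$ be convex and let $\iota=0$. For every $f$, every $\omega$ and every $\kappa\ge0$,
\[
\sup_{T'<T}\ \limsup_{\tau\to\infty}\frac1\tau\log\max_{\theta\in S^{n-1}}|I^{T'}_{\omega,\theta,\kappa}(\tau)|
=\inf_{f'\in\mathcal F}H_{f'}(\omega,\kappa).
\]
\end{theorem}

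\section{Proofs of Theorem \ref{main} and its variants}

\subsection{An estimate from above}

Let $X\subset\R^n$ be compact and let $d:X\to\,]0,\infty[$ be continuous. Let $k(x,t)$ be continuous on $X\times\{\Re t>0\}$ and holomorphic in $t$. We call $k$ \emph{admissible for $d$} if for every $\eps\in\,]0,1[$ there is $C_\eps$ such that
\begin{align}
|k(x,t)|&\le C_\eps\exp\Bigl(-(1-\eps)^2d(x)^2\Re\frac1{4t}\Bigr)&&(t\in\Sigma,\ |t|\le T),\label{K1}\\
k(x,t)&\ge C_\eps^{-1}\exp\Bigl(-(1+\eps)\frac{d(x)^2}{4t}\Bigr)&&(0<t\le T).\label{K2}
\end{align}
Since $\min_X d>0$ and $\Re(1/t)\ge1/(\sqrt2|t|)$ on $\Sigma$, powers of $1/|t|$ can be absorbed in \eqref{K1}. In particular $(4\pi t)^{-l/2}e^{-d(x)^2/4t}$ is admissible for every $l\ge1$. Put
\[
E_\zeta(x,s)=\int_s^T\psi(t)\,e^{-\zeta^2t}\,k(x,t-s)\,dt.
\]

\begin{lemma}\label{upper}
{\rm(a)} If $k$ is admissible, then for every $\eps>0$
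\[
|E_\zeta(x,s)|\le C_\eps\exp\bigl(-s\Re\zeta^2-(d(x)-\eps)\Re\zeta\bigr)\qquad(\zeta\in\Sigma,\ x\in X,\ 0\le s\le T).
\]
{\rm(b)} Let $\iota=1$. Let $m$ be holomorphic in $\Re t>0$ and satisfy $|m(t)|\le C|t|^{-l}$ for some $l$ and all $t\in\Sigma$ with $|t|\le T$. Then there is $c>0$ such that
\[
\Bigl|\int_0^T\psi(t)e^{-\zeta^2t}m(t)\,dt\Bigr|\le C'e^{-c|\zeta|^{6/5}}\qquad(\zeta\in\Sigma).
\]
\end{lemma}

\begin{proof}
If $t$ and $T-t$ lie in $\Sigma$, then with $c_0=\frac12\cos(3\pi/8)$
\begin{equation}\label{psi}
|\psi(t)|+|\psi'(t)|\le C\exp\bigl(-c_0\,\iota|t|^{-3/2}-c_0|T-t|^{-3/2}\bigr).
\end{equation}
Write $\zeta=|\zeta|e^{i\phi}$ and $\ell=(T-s)/(2\cos\phi)$. By Cauchy's theorem we may replace $[s,T]$ by the other two sides of a triangle, namely
\[
t=s+re^{-i\phi}\quad\text{and}\quad t=T-re^{i\phi},\qquad 0<r\le\ell.
\]
Indeed, on this triangle the numbers $t$, $t-s$ and $T-t$ lie in $\overline\Sigma$ and have modulus at most $T$, so the integrand is bounded.

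On the first side,
\begin{align*}
\Re\Bigl(\zeta^2(t-s)+\frac{(1-\eps)^2d(x)^2}{4(t-s)}\Bigr)
&=\cos\phi\,\Bigl(|\zeta|^2r+\frac{(1-\eps)^2d(x)^2}{4r}\Bigr)\\
&\ge(1-\eps)d(x)\Re\zeta.
\end{align*}
On the second side, $\Re(\zeta^2(t-s))$ is an affine function of $r$. It is nonnegative at $r=0$ and equals $|\zeta|^2\ell\cos\phi$ at $r=\ell$. Hence it is at least $|\zeta|^2r/\sqrt2$. Since
\begin{equation}\label{65}
|\zeta|^2r/\sqrt2+\tfrac12c_0r^{-3/2}\ge c|\zeta|^{6/5}\qquad(r>0),
\end{equation}
this side contributes $O(\exp(-s\Re\zeta^2-c|\zeta|^{6/5}))$. This proves (a).

For (b) take $s=0$. By \eqref{psi}, $|\psi m|\le C\exp(-\frac12c_0r^{-3/2})$ on both sides, so \eqref{65} applies to both.
\end{proof}

\subsection{An estimate from below}

\begin{proposition}\label{key}
Let $k$ be admissible for $d$, let $\emptyset\ne D\subset X\times[0,T]$ and let $\kappa\ge0$. Put $\Phi(x,t)=d(x)+\kappa t$ and $A=\min_D\Phi$. Let $m$ be as in Lemma \ref{upper}{\rm(b)} if $\iota=1$, and $m=0$ if $\iota=0$. Define
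\[
J(\tau)=\int_0^T\psi(t)e^{-\zeta_\kappa(\tau)^2t}\Bigl(m(t)+\int_0^t\!\!\int_Xk(x,t-s)f(x,s)\,dx\,ds\Bigr)dt.
\]
Then $\limsup\tau^{-1}\log|J(\tau)|\le-A$. If $\Phi$ satisfies {\rm(O)}, then $\dlim\tau^{-1}\log|J(\tau)|=-A$.
\end{proposition}

\begin{proof}
By Fubini's theorem and Lemma \ref{upper}(b),
\[
J(\tau)=\iint fE_{\zeta_\kappa(\tau)}\,dx\,ds+O(e^{-c\tau^{6/5}}).
\]
Since $\Re\zeta_\kappa(\tau)^2=\kappa\tau$, Lemma \ref{upper}(a) gives $|E_{\zeta_\kappa(\tau)}|\le C_\eps e^{-\tau(\Phi-\eps)}$. The first assertion follows.

Assume (O). Let $Z\subset\{t=s_0\}$ be the first contact set. Changing the signs of $f$ and $m$ if necessary, we find an open set $W\supset Z$ in which $f\ge0$, and in which $f=0$ for $t<s_0$.

\medskip\emph{Step 1: removal of the earlier part of the source.} Split $f=f_-+f_+$, where $f_-=f\chi_{\{t<s_0\}}$. The support of $f_-$ lies in the compact set $(D\cap\{t\le s_0\})\setminus W$, which contains no minimum point of $\Phi$. Define the entire function
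\[
G(\zeta)=e^{A\zeta+s_0(\zeta^2-\kappa\zeta)}\iint f_+E_\zeta\,dx\,ds.
\]
As $\zeta^2-\kappa\zeta$ is purely imaginary at $\zeta=\zeta_\kappa(\tau)$, there is $\beta_0>0$ such that
\begin{equation}\label{JG}
e^{A\tau}|J(\tau)|=|G(\zeta_\kappa(\tau))|+O(e^{-\beta_0\tau}).
\end{equation}

For $\Re w\ge0$ put $\zeta(w)=\kappa/2+\sqrt{w+\kappa^2/4}$. Then $\zeta^2-\kappa\zeta=w$ and $\zeta\in\overline\Sigma$. For such $\zeta$, Lemma \ref{upper}(a) reads
\begin{equation}\label{weight}
|e^{A\zeta+s_0w}E_\zeta(x,s)|\le C_\eps\exp\bigl(-(s-s_0)\Re w-(\Phi(x,s)-A-\eps)\Re\zeta\bigr).
\end{equation}
On $\supp f_+$ we have $s\ge s_0$ and $\Phi\ge A$. Hence, for every $\eps>0$ and some $C_\eps\ge1$,
\begin{equation}\label{Gup}
|G(\zeta(w))|\le C_\eps e^{\eps\Re\zeta(w)}\qquad(\Re w\ge0).
\end{equation}

\emph{Step 2: real frequencies.} We claim that
\begin{equation}\label{Greal}
\zeta^{-1}\log|G(\zeta)|\to0\qquad(\zeta\to+\infty).
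\end{equation}
The function $(s-s_0)+(\Phi-A)$ is positive on the compact set $\supp f_+\setminus W$, and $w\ge\zeta$ for large real $\zeta$. By \eqref{weight}, this set contributes $O(e^{-\beta_1\zeta})$ to $G(\zeta)$ for some $\beta_1>0$.

In $W$ both $f_+$ and the integrand defining $E_\zeta$ are nonnegative, so we may discard any part of the integral. Take $(p,s_0)\in Z$ and $\eps\in\,]0,1[$. Choose a small $r$ such that $d(x)\le d(p)+\eps$ for $x\in X$, $|x-p|<r$. For large $\zeta$ keep only
\[
|x-p|<r,\qquad s_0<s<s_0+\frac\eps\zeta,\qquad \frac{d(x)}{2\zeta}<t-s<\frac{d(x)}{2\zeta}+\frac1{\zeta^2}.
\]
There $(x,s)\in W$ and $\psi(t)\ge\psi(s_0)/2>0$. Moreover, by \eqref{K2},
\[
e^{-\zeta^2t}k(x,t-s)\ge c_\eps\exp\bigl(-s_0\zeta^2-\eps\zeta-(1+\eps/2)\,d(x)\zeta\bigr).
\]
By \eqref{flat}, the integral of $f_+$ over these $(x,s)$ is $e^{o(\zeta)}$. Since $d(p)=A-\kappa s_0$, we obtain
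\[
G(\zeta)\ge e^{-C\eps\zeta}-O(e^{-\beta_1\zeta})
\]
for large $\zeta$, with $C$ independent of $\eps$. Together with \eqref{Gup} this proves \eqref{Greal}.

\medskip\emph{Step 3: complex frequencies.} Fix $\eps>0$ and let
\[
g(w)=C_\eps^{-1}e^{-\eps\zeta(w)}G(\zeta(w)).
\]
This function is holomorphic in $\Re w>0$ and continuous up to the boundary, and $|g|\le1$. For $w_0>0$ the Poisson inequality states that
\[
\frac1\pi\int_{-\infty}^\infty\frac{w_0}{w_0^2+\mu^2}\log\frac1{|g(i\mu)|}\,d\mu\le\log\frac1{|g(w_0)|}.
\]
The integrand is nonnegative. By \eqref{Greal}, the right side is at most $2\eps\sqrt{w_0}$ for large $w_0$. Therefore
\begin{equation}\label{mean}
\int_0^{w_0}\log\frac1{|g(i\mu)|}\,d\mu\le4\pi\eps\,w_0^{3/2}.
\end{equation}

We have $\zeta_\kappa(\tau)=\zeta(i\mu(\tau))$ with $\mu(\tau)=(2\tau-\kappa)\sqrt{\tau^2-\kappa\tau}$. Also $\mu(\tau)\le2\tau^2$ and $\mu'(\tau)\ge2(2\tau-\kappa)\ge2\tau$. For $\beta>0$ let
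\[
B_L=\{\tau\in[L,2L]:|G(\zeta_\kappa(\tau))|<e^{-\beta\tau}\}.
\]
On $B_L$ we have $\log(1/|g(i\mu(\tau))|)\ge\beta L$. Taking $w_0=9L^2$ in \eqref{mean}, we find for large $L$
\[
2\beta L^2|B_L|\le108\pi\eps L^3.
\]
The set $B_L$ does not depend on $\eps$, so $|B_L|=o(L)$. Summation over dyadic intervals shows that $\{\tau:|G(\zeta_\kappa(\tau))|<e^{-\beta\tau}\}$ has density zero. Applying this for all $\beta<\beta_0$ and using \eqref{JG} completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Since $v(\cdot,T)=0$, Green's formula gives
\begin{equation}\label{green}
I_{\omega,\theta,\kappa}(\tau)=\iint fv\,dx\,ds+\int_\Omega u(x,0)v(x,0)\,dx.
\end{equation}
Take $X=\overline\Omega$, $d(x)=R-x\cdot\omega$, $k(x,t)=\Gamma_1(d(x),t)$ and $m(t)=\int_\Omega u(x,0)k(x,t)\,dx$. Then $A=R-H_f(\omega,\kappa)$, and $I_{\omega,\kappa}(\tau)=2\zeta e^{R\zeta}J(\tau)$ with $\zeta=\zeta_\kappa(\tau)$. Theorem \ref{main} now follows from Proposition \ref{key}.

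For general $\theta$ we have $\Re\zeta^2-|\eta|^2=\kappa\tau$ and $\tau\le|\zeta|\le\sqrt2\tau$. Hence \eqref{green} and Lemma \ref{upper} give, for every $f\ne0$ and $\eps>0$,
\begin{equation}\label{unif}
|I_{\omega,\theta,\kappa}(\tau)|\le C_\eps e^{\tau(H_f(\omega,\kappa)+\eps)},
\end{equation}
uniformly in $\omega$ and $\theta$.

We turn to the corollary. A linear function attains its maximum over $\overline{P_j}$ at an extreme point of the convex hull, and onset points belong to $D$. Thus $H_f$ equals the right side of \eqref{all}, and the first contact set always contains an onset point $(p,T_j)$. Consequently (O) holds whenever that set is a single point.

This is the case for regular directions. It is also the case when $x\cdot\omega$ has only one maximum point on each of the finitely many nonempty sets $\bigcup_{T_j=s}\overline{P_j}$. The latter holds for almost every $\omega$, because a support function is differentiable almost everywhere. Formula \eqref{all} follows from the density of these $\omega$, the continuity of $H_f$ and \eqref{unif}. \qed

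\subsection{Proof of Theorem \ref{point}}

Let $\mathcal G(t,x,y)$ be the heat kernel of \eqref{var} with respect to $a\,dx$. By the De Giorgi--Nash--Moser theory it is positive and continuous on $]0,\infty[\,\times\overline\Omega\times\overline\Omega$, and $\mathcal G\le C(1+t^{-n/2})$. The eigenfunction expansion and the Schwarz inequality show that it is holomorphic in $\Re t>0$, with
\begin{equation}\label{ultra}
|\mathcal G(t,x,y)|\le C\bigl(1+(\Re t)^{-n/2}\bigr).
\end{equation}
Let $X$ be the spatial projection of $D$. Put $k(x,t)=\mathcal G(t,x,y)$ and $m(t)=\int_\Omega\mathcal G(t,x,y)u(x,0)a(x)\,dx$. By Duhamel's formula, the integral in the theorem is $J(\tau)$. By \eqref{ultra}, $m$ satisfies the hypothesis of Lemma \ref{upper}(b). It remains to show that $k$ is admissible for $d(x)=d(x,y)$.

We use Norris's form of Varadhan's formula \cite{N}. Let $M$ be a compact connected Lipschitz manifold with a measurable Riemannian metric and a measure, both comparable in charts to the Euclidean ones. Then its heat kernel satisfies
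\[
4t\log\mathcal G_M(t,x,y)\to-d_M(x,y)^2\qquad(t\downarrow0)
\]
uniformly, where $d_M(x,y)$ is the supremum of $\varphi(x)-\varphi(y)$ over Lipschitz $\varphi$ with $|\nabla\varphi|\le1$ a.e. (Uniformity also follows from the pointwise statement and the parabolic Harnack inequality.)

Let $M$ be the double of $\overline\Omega$ along $\partial\Omega$, with metric $a\gamma^{-1}$ and measure $a\,dx$, and let $y^*$ be the mirror image of $y$. Then
\[
\mathcal G(t,x,y)=\mathcal G_M(t,x,y)+\mathcal G_M(t,x,y^*).
\]
Restriction and even extension of $\varphi$ show that $d(x,y)=d_M(x,y)\le d_M(x,y^*)$. Hence $4t\log k(x,t)\to-d(x)^2$ uniformly on $X$. This gives \eqref{K2}.

For \eqref{K1} we use a standard Phragm\'en--Lindel\"of argument, as in \cite[Section 3.4]{D}. Put
\[
F(w)=(1+w)^{-n/2}k(x,1/w),\qquad b=(1-\eps)d(x)^2/4,
\]
and define $\beta\in\,]\pi/4,\pi/2[$ by $\cot\beta=\eps$. By \eqref{ultra}, $F$ is bounded in the sector $0\le\arg w\le\beta$. On the positive axis $|F(w)|\le C_\eps e^{-bw}$. Thus $F(w)e^{b(1+i\eps)w}$ has exponential type in the sector and is bounded on both edges, uniformly in $x$. It obeys the same bound inside. For $0\le\arg w\le\pi/4$ this gives
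\[
|F(w)|\le C_\eps e^{-(1-\eps)b\Re w}.
\]
Negative arguments follow by conjugation. Absorbing the factor $(1+w)^{n/2}$, we obtain \eqref{K1}. \qed

\subsection{Proof of Theorem \ref{shape}}\label{ss:shape}

After shortening the time interval, it suffices to construct $O(T)$. Write $K=K(T)$. For $y\notin K$ put
\[
U(y,t)=\int_\Omega\Gamma_n(y-x,t)u(x,0)\,dx+\int_0^t\!\!\int_K\Gamma_n(y-x,t-s)f(x,s)\,dx\,ds.
\]
For $y\notin\overline\Omega$, Green's formula expresses $U$ through the data:
\begin{equation}\label{U}
U(y,t)=\int_0^t\!\!\int_{\partial\Omega}\Bigl(u\,\frac{\partial}{\partial\nu_x}\Gamma_n(y-x,t-s)-\Gamma_n(y-x,t-s)\frac{\partial u}{\partial\nu}\Bigr)dS\,ds.
\end{equation}
Define
\[
\Lambda(y)=-\limsup_{\tau\to\infty}\frac1\tau\log\Bigl|\int_0^T\psi(t)e^{-2i\tau^2t}U(y,t)\,dt\Bigr|.
\]
Proposition \ref{key}, with $\kappa=0$, $X=K$ and $k=\Gamma_n(y-x,t)$, gives $\Lambda(y)\ge\dist(y,K)$. If $y$ has a unique nearest point $p$ in $K$, the first contact set is a single onset point $(p,T_j)$, and equality holds. Almost every $y$ has this property, since the distance function is differentiable almost everywhere. Hence
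\begin{equation}\label{dist}
\dist(y,K)=\liminf_{y'\to y}\Lambda(y')\qquad(y\notin K).
\end{equation}
If $K$ is empty, both sides are infinite by Lemma \ref{upper}(b).

Let $\delta=\dist(y,K)$. For $\xi\in\mathbb C^n$ with $|\xi|<\delta/2$ and $x\in K$,
\[
\Re\bigl((y+\xi-x)\cdot(y+\xi-x)\bigr)\ge(\delta-|\xi|)^2-|\xi|^2>0.
\]
So $U(y+\xi,t)$ is holomorphic in this ball, and its Taylor series at $y$, grouped by degree, converges there.

Now set
\[
O_0=\R^n\setminus\overline\Omega,\qquad O_{l+1}=\bigcup_{y\in O_l}\{y':|y'-y|<\tfrac12\dist(y,K)\}.
\]
Formula \eqref{U} gives $U$ on $O_0$. If $U$ is known on $O_l$, then \eqref{dist} gives $O_{l+1}$, and the Taylor series give $U$ on $O_{l+1}$. The union of the $O_l$ contains $O_0$ and is both open and relatively closed in $O(T)$. It therefore equals $O(T)$.

Finally, suppose that $\R^n\setminus K(T)$ has no bounded component. A bounded component of $\R^n\setminus K(t)$ would then lie in the compact set $K(T)\setminus K(t)$ while having its boundary in $K(t)$, which is impossible. Thus $K(t)=\R^n\setminus O(t)$ for every $t$, and these sets determine the union of the cylinders. \qed

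\section{Proofs of Theorems \ref{limit} and \ref{best}}

\subsection{Asymptotic form of the test function}

\begin{lemma}\label{amp}
Write $v_{\omega,\zeta}(x,s)=b_\zeta(x,s)\,e^{\zeta x\cdot\omega-\zeta^2s}$. As $\zeta\to\infty$ in $\Sigma$, we have $b_\zeta\to\psi(s)$ and $\partial_sb_\zeta\to\psi'(s)$ uniformly on $\overline\Omega\times[0,T']$, for each $T'<T$.
\end{lemma}

\begin{proof}
With $d=R-x\cdot\omega$,
\[
b_\zeta(x,s)=\int_0^{T-s}\psi(s+t)\,2\zeta e^{\zeta d-\zeta^2t}\,\Gamma_1(d,t)\,dt.
\]
Since $\psi(T)=0$, the same formula with $\psi'$ in place of $\psi$ gives $\partial_sb_\zeta$. Deform the path as in Lemma \ref{upper}. The second side contributes $O(|\zeta|e^{d|\zeta|-c|\zeta|^{6/5}})$.

On the whole ray $t=re^{-i\phi}$, $r>0$, the complex measure $2\zeta e^{\zeta d-\zeta^2t}\Gamma_1(d,t)\,dt$ has mass $1$. Its absolute value is
\[
\frac{|\zeta|}{\sqrt{\pi r}}\exp\Bigl(-\cos\phi\,\Bigl(|\zeta|\sqrt r-\frac d{2\sqrt r}\Bigr)^2\Bigr)dr.
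\]
This has total mass $(\cos\phi)^{-1/2}\le2^{1/4}$, and its mass on $r>\delta$ tends to $0$ for each $\delta>0$. The lemma follows because $\psi$ and $\psi'$ are bounded and uniformly continuous on $\{t:t,\,T-t\in\Sigma\}$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

By \eqref{green} and Lemma \ref{upper}, it suffices to consider the integral of $\rho_jv$ over $(P_j\cap B)\times\,]T_j,T_j+\delta[$, where $B$ is a small ball about $p$ and $\delta$ is small. The remainder is exponentially smaller than $e^{\tau(p\cdot\omega-\kappa T_j)}$.

Let $\varphi$ be bounded and $\vartheta$-H\"older on $\R$, with $\varphi=0$ for $t\le0$. Put $\sigma=\pi/\Im\zeta^2=O(\tau^{-2})$. Then
\[
(1+e^{-\kappa\tau\sigma})\int_0^\infty\varphi(t)e^{-\zeta^2t}dt=\int_0^\infty\bigl(\varphi(t)-\varphi(t-\sigma)\bigr)e^{-\zeta^2t}dt=O(\tau^{-1-2\vartheta}),
\]
which is $o(\tau^{-2})$. Apply this to $\varphi(t)=(\rho_jb_\zeta)(x,T_j+t)-(\rho_jb_\zeta)(x,T_j)$, continued as a constant for $t>\delta$. Its H\"older norm is uniformly bounded by Lemma \ref{amp}. We obtain, uniformly for $x\in P_j\cap B$,
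\[
\zeta^2\int_0^\delta(\rho_jb_\zeta)(x,T_j+t)\,e^{-\zeta^2t}dt=\psi(T_j)\rho_j(x,T_j)+o(1).
\]

Let $V(r)$ be the volume of $\{x\in P_j\cap B:(p-x)\cdot\omega<r\}$. For small $r$ it equals the left side of \eqref{cap}. Since $|\zeta|\le\sqrt2\tau$,
\[
\int_{P_j\cap B}e^{\zeta(x-p)\cdot\omega}dx=\zeta\int_0^\infty e^{-\zeta r}V(r)\,dr=(C_0\,\alpha!+o(1))\,\zeta^{-\alpha}.
\]
Likewise, the measures $\tau^\alpha e^{\tau(x-p)\cdot\omega}dx$ on $P_j\cap B$ have bounded mass, and they concentrate at $p$. We may therefore replace $\psi(T_j)\rho_j(x,T_j)+o(1)$ by $\psi(T_j)\rho_j(p,T_j)$ in the $x$-integral. The theorem follows. \qed

\begin{remark}
Lemma \ref{amp} also removes \eqref{long} from the plane theorem of \cite{I2} while keeping its ordinary limit. Let $n=2$, $\theta\perp\omega$ and $z=\zeta\omega+i\eta$, so that $v=(\psi+o(1))e^{z\cdot x-\kappa\tau t}$. For a regular direction, let $e_1,e_2$ be the edge vectors at the contact vertex $p$. The integral of $e^{z\cdot(x-p)}$ over the sector they span is $|\det(e_1,e_2)|/((z\cdot e_1)(z\cdot e_2))$. This has exact order $\tau^{-2}$, as does the integral of the modulus. Hence $|I_{\omega,\theta,\kappa}(\tau)|\asymp\tau^{-3}e^{\tau H_f}$ whenever $\psi\rho_j$ is continuous and nonzero at $(p,T_j)$.
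\end{remark}

\subsection{Proof of Theorem \ref{best}}

Every $f'\in\mathcal F$ gives the same indicator functions. So \eqref{unif}, applied on $]0,T'[$, proves the inequality $\le$. In particular the left side is less than $R$.

Let $h<R$ be any number larger than the left side. We shall continue the potential $U=\Gamma_n*f$ from the exterior of $\Omega$ into
\[
\Pi=\{(x,t):x\cdot\omega-\kappa t>h,\ 0\le t<T\}
\]
as a solution of the homogeneous heat equation.

\medskip\emph{Step 1: decay along a contour.} Write $x=x'+r\omega$ with $x'\perp\omega$. For $r\ge R$ and $\eta\perp\omega$ let
\begin{align*}
m_r(\eta,t)&=\int e^{i\eta\cdot x'}U(x'+r\omega,t)\,dx'\\
&=\int_0^t\!\!\int_\Omega f(y,s)\,e^{i\eta\cdot y-|\eta|^2(t-s)}\,\Gamma_1(r-y\cdot\omega,t-s)\,dy\,ds,
\end{align*}
and put $m_r=0$ for $t\le0$. Fix $T'<T$, let $\psi(t)=\exp(-(T'-t)^{-3/2})$, and put
\[
J(\eta,\lambda)=\int_0^{T'}\psi(t)e^{-\lambda t}m_R(\eta,t)\,dt.
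\]
This is entire in $\lambda$, and bounded in $\Re\lambda\ge0$ uniformly in $\eta$. By \eqref{green},
\[
I^{T'}_{\omega,\theta,\kappa}(\tau)=2\zeta e^{R\zeta}J(\eta,\zeta^2-|\eta|^2).
\]

For fixed $\eta\ne0$, the values of $\zeta$ that occur are $\tau+ib$, where $b\in\R$ and $\tau>\kappa$ is given by $\tau^2-\kappa\tau=b^2+|\eta|^2$. The points $\lambda=\zeta^2-|\eta|^2=\kappa\tau+2i\tau b$ form a contour $\mathcal L_\eta$. Since $|d\tau/db|\le1$ and $d(2\tau b)/db\ge2\tau$, it is a graph over the imaginary axis with slope at most $1/2$. By the choice of $h$,
\begin{equation}\label{Jdecay}
|J(\eta,\lambda)|\le Ce^{-(R-h)\Re\zeta}\qquad(\lambda\in\mathcal L_\eta),
\end{equation}
with $C$ independent of $\eta$.

\medskip\emph{Step 2: change of window.} Let $0<t_0<t_1<T'$ be such that $\ell=R-h-\kappa t_1>0$. Choose $\varphi\in C_0^\infty(]-1,t_1[)$ in the Gevrey class of order $3/2$, with $\varphi=1$ on $[0,t_0]$. Then $\varphi/\psi$ lies in the same class. Repeated integration by parts shows that
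\[
q(\sigma)=\int\frac{\varphi(t)}{\psi(t)}e^{\sigma t}dt\qquad\text{satisfies}\qquad|q(\sigma)|\le Ce^{t_1\Re\sigma-c|\sigma|^{2/3}}\quad(\Re\sigma\ge0).
\]
For real $\mu$, Parseval's formula gives
\[
\widetilde J(\eta,\mu):=\int\varphi(t)m_R(\eta,t)e^{-i\mu t}dt=\frac1{2\pi i}\int_{i\R}J(\eta,\lambda)\,q(\lambda-i\mu)\,d\lambda.
\]
Between $i\R$ and $\mathcal L_\eta$ we have $\Re\lambda=O(|\Im\lambda|^{1/2})$ at infinity, so the path can be moved to $\mathcal L_\eta$.

Put $\zeta_0=\sqrt{i\mu+|\eta|^2}$. Both $\zeta$ and $\zeta_0$ lie in $\Sigma$, whence $|\zeta-\zeta_0|\le|\zeta+\zeta_0|$ and $|\zeta-\zeta_0|^2\le|\lambda-i\mu|$. Using \eqref{Jdecay} and $\Re\lambda=\kappa\Re\zeta$, we get
\[
|\widetilde J(\eta,\mu)|\le Ce^{-\ell\Re\zeta_0}\int_{\mathcal L_\eta}e^{\ell|\lambda-i\mu|^{1/2}-c|\lambda-i\mu|^{2/3}}|d\lambda|\le C'e^{-\ell\Re\zeta_0},
\]
uniformly in $\eta$ and $\mu$.

\medskip\emph{Step 3: continuation.} We have $\Re\zeta_0\ge(\mu^2+|\eta|^4)^{1/4}/\sqrt2$. Hence
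\[
V(x,t)=(2\pi)^{-n}\iint e^{-i\eta\cdot x'+i\mu t-\zeta_0(r-R)}\,\widetilde J(\eta,\mu)\,d\mu\,d\eta
\]
is a smooth solution of $V_t=\Delta V$ in $r>R-\ell=h+\kappa t_1$.

For $r>R$, the factor $e^{-\zeta_0(r-R)}$ is the Fourier transform of the integrable function
\[
\pi_r(t)=-2e^{-|\eta|^2t}\,\partial_r\Gamma_1(r-R,t)\,\chi_{\{t>0\}}.
\]
Taking Laplace transforms of the kernels shows that $m_r=\pi_r*m_R$, the convolution being in $t$. Since $\varphi m_R=m_R$ for $t\le t_0$, it follows that $V=U$ for $r>R$, $t<t_0$.

Solutions of the heat equation are analytic in $x$. Therefore the functions $V$ obtained from different $t_0,t_1,T'$, each restricted to $t<t_0$, agree on overlaps. Together with $U|_{r>R}$ they define a smooth real solution on $\Pi$, again denoted by $V$, which vanishes at $t=0$. As $n\ge2$ and $\Omega$ is bounded and convex, every open half-space minus $\overline\Omega$ is connected. Hence $V=U$ at all points of $\Pi$ with $x\notin\overline\Omega$.

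\medskip\emph{Step 4: a new source.} Let $\xi$ be a smooth function of $x\cdot\omega-\kappa t$ which equals $0$ below $h+\eps$ and $1$ above $h+2\eps$. Put $Y=\xi(V-U)$. By parabolic regularity for $U$, the function $Y$ lies in $L^2(0,T';H^2(\R^n))\cap H^1(0,T';L^2(\R^n))$ for all $T'<T$. It vanishes for $x\notin\overline\Omega$ and for $t=0$. Thus $u+Y$ has the same initial and lateral data as $u$.

Its source $f'=f+(\partial_t-\Delta)Y$ belongs to $\mathcal F$ and vanishes where $x\cdot\omega-\kappa t>h+2\eps$. So $H_{f'}(\omega,\kappa)\le h+2\eps$, which proves the inequality $\ge$. \qed

\section{Examples}

In this section $\iota=0$ and $0\le T_0<T$. The balls $B_r=\{|x|<r\}$ that occur are relatively compact in $\Omega$. Let $\Psi(\varrho)$ be the mean of $e^{\varrho x_1}$ over the unit sphere of $\R^{n+2}$, which is also its mean over the unit ball of $\R^n$. Solutions of $\Delta w=\lambda w$ near $\overline{B_r}$ obey the mean value formula
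\begin{equation}\label{mv}
\int_{B_r}w\,dx=|B_r|\,\Psi(r\sqrt\lambda)\,w(0).
\end{equation}

\begin{example}[The formula of \cite{I2} fails for a disc]\label{ex:disc}
Let $n\ge2$, $\kappa>0$ and $f=\chi_{B_r\times[T_0,T]}$, so that $H_f=r-\kappa T_0$. The test function of \cite{I2} is $v=e^{z\cdot x-\kappa\tau t}$ with $\Re z=\tau\omega$ and $z\cdot z=\kappa\tau$. By \eqref{mv},
\[
\iint fv\,dx\,dt=\exp\bigl(-\kappa T_0\tau+O(\sqrt\tau)\bigr).
\]
Under \eqref{long}, the term $\int_\Omega u(x,T)v(x,T)\,dx$ also has growth rate less than $H_f$. So the indicator function of \cite{I2} does not have growth rate $H_f$.
\end{example}

\begin{example}[Condition \eqref{flat} is sharp]
Let $0<r_1<r_2$. Let $\Theta(|x|,t)$ solve the heat equation in the ball of radius $r_2$ in $\R^{n+2}$, with initial value $0$ and boundary value $1$. Its Laplace transform is $\Psi(|x|\sqrt\lambda)/(\lambda\Psi(r_2\sqrt\lambda))$. Define two sources, zero for $t<T_0$, by
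\[
f_1=\chi_{B_{r_1}}(x),\qquad f_2=(r_1/r_2)^n\,\Theta(r_1,t-T_0)\,\chi_{B_{r_2}}(x)\qquad(t>T_0).
\]
By \eqref{mv}, the potentials $\Gamma_n*f_1$ and $\Gamma_n*f_2$ have the same Laplace transform outside $\overline{B_{r_2}}$. They therefore have the same lateral data.

The maximum principle, applied to the comparison function $\operatorname{erfc}((r_2-x_1)/2\sqrt t)$, gives
\[
\Theta(r_1,t)\ge\operatorname{erfc}\frac{r_2-r_1}{2\sqrt t}>0.
\]
So $H_{f_2}=H_{f_1}+r_2-r_1$. Yet $f_2$ meets every requirement of Definition \ref{onset} on $\partial B_{r_2}\times\{T_0\}$, except that \eqref{flat} is weakened to $\liminf\ge-(r_2-r_1)^2/4$. Thus, if the value $0$ in \eqref{flat} is replaced by any negative lower bound, no method can recover $H_f$.
\end{example}

\begin{example}[Signs and holes]
Let $0\le\varphi\in C_0^\infty(\Omega)$, $\varphi\ne0$. The source
\[
f_0=(\partial_t-\Delta)\bigl((t-T_0)_+\varphi(x)\bigr)
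\]
has zero lateral data. It vanishes for $t<T_0$ and satisfies \eqref{flat} on $\supp\varphi\times\{T_0\}$. So the sign condition in Definition \ref{onset} cannot be dropped. Nor can the agreement of signs in (O), because $I_{\omega,\kappa}\equiv0$ when $f$ is odd under a reflection that fixes $\omega$.

Next let $\varphi=1$ near $\overline{B_{r_1}}$ and $\supp\varphi\subset B_{r_2}$. Add a small positive multiple of $f_0$ to the characteristic function of $(B_{r_2}\setminus\overline{B_{r_1}})\times[T_0,T]$. The data do not change, and the new source is bounded below by a positive constant on all of $B_{r_2}\times[T_0,T]$. So holes cannot be detected in Theorem \ref{shape}.
\end{example}

\begin{example}[The exceptional set is needed]
Fix $\omega$ and $\kappa>0$, and let $Q=B_r\times\,]T_0,T[$. The set $\mathcal B=\{\rho\in L^\infty(Q):1\le\rho\le3\}$ is compact and metrizable in the weak$^*$ topology. Theorem \ref{main} applies to $f=\chi_Q\rho$ for each $\rho\in\mathcal B$. The sets
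\[
\mathcal N_l=\{\rho\in\mathcal B:|I_{\omega,\kappa}(\tau)|<e^{-\tau^2}\text{ for some }\tau>l\}
\]
are open. We show that they are dense by changing a given $\rho$ only on $Q_\delta=Q\cap\{t<T_0+\delta\}$, with $\delta$ arbitrarily small.

First put $\rho=2$ on $Q_\delta$. Theorem \ref{limit} gives $I_{\omega,\kappa}(\tau)=O(\tau^{-\alpha-2}e^{\tau H_f})$, where $\alpha=(n+1)/2$. By Lemma \ref{amp} and, for the second integral, an integration by parts in $t$,
\[
M:=\int_{Q_\delta}|v|\asymp\tau^{-\alpha-1}e^{\tau H_f},\qquad M':=\int_{Q_\delta}\frac{v^2}{|v|}=o(M).
\]
Adding $\Re(\beta\bar v/|v|)$ to $\rho$ on $Q_\delta$ changes $I_{\omega,\kappa}(\tau)$ by $(\beta M+\bar\beta M')/2$. For a fixed large $\tau$ we can therefore achieve $I_{\omega,\kappa}(\tau)=0$ with $|\beta|\le1$. This proves density.

By Baire's theorem, a residual set of $\rho\in\mathcal B$ satisfies
\[
\liminf_{\tau\to\infty}\tau^{-1}\log|I_{\omega,\kappa}(\tau)|=-\infty.
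\]
\end{example}

\end{document}
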